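\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\RP}{\mathbb RP}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{On the $2$-components of the homotopy groups of $S^2$ and $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all sufficiently large $n\equiv 17,97,122,137,162 \bmod 192$, the group $\pi_n(S^2)$ contains an element of order $2$.
\end{abstract}
\maketitle

\section{Introduction}

Curtis \cite{Curtis} showed that the $2$-component of $\pi_n(S^3)$ is non-zero whenever $n\geq 3$ and $n\not\equiv 1,2 \bmod 8$. The two missing residue classes contain odd torsion. For $n\equiv 2$ it comes from Toda's elements \cite{Toda}. For $n\equiv 1$ it was found by Gray \cite{Gray} and, by another method, by Ivanov, Mikhailov and Wu \cite{IMW}. This is how the theorem of \cite{IMW}, that $\pi_n(S^2)\neq 0$ for every $n\geq 2$, is obtained. The same paper proposes that odd primes are needed only for $n=9,10$.

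\medskip
\noindent\textbf{Conjecture} \cite{IMW}. For every $n>10$, the group $\pi_n(S^3)$ has a non-zero $2$-component.
\medskip

The $2$-primary $v_1$-periodic homotopy groups of $S^3$ vanish for $n\equiv 1,2\bmod 8$ \cite[Theorem 4.2]{Davis}, so the image of $J$ gives nothing in the open cases. Direct computations, from \cite{Toda} to the recent work of Baer \cite{Baer}, reach only finitely many of them. As far as we know, no infinite set of these cases has been settled before. We prove the following.

\begin{theorem}\label{main}
There is an integer $n_0$ such that the $2$-component of $\pi_n(S^2)\cong\pi_n(S^3)$ is non-zero for every $n\geq n_0$ with
$$
n\equiv 17,\ 97,\ 122,\ 137,\ 162 \mod 192 .
$$
\end{theorem}

Three of these classes are $\equiv 1$ and two are $\equiv 2 \bmod 8$. Thus the lower bound for the density of the set of $n$ satisfying the conjecture rises from $144/192$ to $149/192$. Together with the $3$- and $5$-torsion of \cite{Toda,Gray,IMW}, the theorem gives
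$$
\mathbb Z/30\subseteq \pi_n(S^2)
$$
for all these $n$. It falls well short of the conjecture: $43$ classes modulo $192$ remain open, and we have no explicit value of $n_0$.

Our elements are $v_2$-periodic and come from the eight-cell complexes $A_1$. That $A_1$ governs part of the $v_2$-periodic homotopy of spheres is a discovery of Mahowald and Thompson \cite{MT}, generalized by Arone \cite{Arone}; Lemma \ref{sub} is a version of it. The idea of combining Pham's theorem on $A_1$ \cite{Pham} with the collapse onto the top cell is due to Bhattacharya, Bobkova and Quigley \cite{BBQ}, who applied it to the stable stems. What we add is a way to see that the resulting classes are non-zero on $S^3$. For this we extend the top cohomology class of $A_1$ to a $\tmf$-cohomology class of a whole Goodwillie layer, using the string orientation.

\section{The Goodwillie tower and the complexes $A_1$}

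From now on everything is localized at $2$, and cohomology has coefficients in $\F_2$. Let $M$ be the mod $2$ Moore spectrum, with cells in dimensions $0$ and $1$, and let $Y=M\wedge C\eta$. Let $A(1)$ be the subalgebra of the Steenrod algebra generated by $\Sq^1$ and $\Sq^2$.

Recall from \cite{DM} (see also \cite{BEM}) that there are exactly four finite spectra $A_1$ whose cohomology is free over $A(1)$ on one generator of degree $0$. They are distinguished by the action of $\Sq^4$ on $H^0$ and on $H^2$. Each is the cofibre $C(w)$ of a $v_1$-self map $w\colon\Sigma^2Y\to Y$. We put $K_w=\Sigma^6C(w)$. The collapse maps
$$
K_w\longrightarrow \Sigma^9Y\longrightarrow \Sigma^{11}M\longrightarrow S^{12}
$$
give maps $p\colon K_w\to\Sigma^{11}M$ and $q\colon K_w\to S^{12}$.

Choose $\tilde\nu\in\pi_5(C\eta)$ projecting to $\nu$ on the top cell, and let $D$ be the composite
$$
\Sigma^2Y\longrightarrow S^5\xrightarrow{\ \tilde\nu\ } C\eta\longrightarrow Y .
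$$
If $w$ is a $v_1$-self map, so is $w+D$. The spectra $C(w)$ and $C(w+D)$ have the same $5$-skeleton, hence the same $\Sq^4$ on $H^0$. They have different $\Sq^4$ on $H^2$, because $\Sq^4$ detects $\nu$.

Let $\Phi$ be the Bousfield--Kuhn functor of height $2$, from spaces to $T(2)$-local spectra \cite{Kuhn}. It preserves fibre sequences, and $\Phi\Omega^\infty\simeq L_{T(2)}$. For a finite spectrum $V$ of type $2$ there is an isomorphism
\begin{equation}\label{phi}
[V,\Phi Z]_*\cong v_2^{-1}\pi_*(Z;V),
\end{equation}
natural in $V$ and $Z$. We write $X=\Phi(S^3)$.

\begin{proposition}\label{layer}
There are a spectrum $L$, a map $u\colon L\to\Sigma^{12}\tmf$ and a $v_1$-self map $v$ of $Y$ with the following properties.

{\rm (a)} There is a cofibre sequence
$$
L_{T(2)}\Sigma^3M\longrightarrow L_{T(2)}L\longrightarrow X .
$$

{\rm (b)} For each $w\in\{v,v+D\}$ there is a map $K_w\to L$ whose composite with $u$ is $q$ followed by the unit $S^{12}\to\Sigma^{12}\tmf$.
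\end{proposition}

We recall what is needed about the Goodwillie tower of the identity \cite{AM,AD,Behrens}. Its $2^k$-th layer on $S^m$ is $\Omega^\infty\Sigma^{m-k}L(k)_m$, where $L(0)_m=S^0$ and $L(1)_m=\RP^\infty_m=\RP^\infty/\RP^{m-1}$. The suspension induces the second map in a cofibre sequence
\begin{equation}\label{ehp}
\Sigma^mL(k-1)_{2m+1}\longrightarrow L(k)_m\longrightarrow L(k)_{m+1},
\end{equation}
which is short exact in homology \cite[Chapter 2]{Behrens}. For odd $m$, Arone and Mahowald \cite{AM} prove three further facts: all other layers are trivial, $H^*L(2)_m$ is free over $A(1)$, and the map from $S^m$ to the fourth stage of the tower is a $\Phi$-equivalence.

Define
$$
L=\Sigma^2\,\mathrm{fib}\bigl(L(2)_1\to L(2)_3\bigr).
$$
By \eqref{ehp} there is a cofibre sequence, short exact in homology,
\begin{equation}\label{cells}
\Sigma^3\RP^\infty_3\longrightarrow L\longrightarrow\Sigma^4\RP^\infty_5 .
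\end{equation}
We write $x^i$ for the usual generators of the cohomology of stunted projective spaces. Let $\tau\in H^{12}L$ be the image of $x^8\in H^{12}(\Sigma^4\RP^\infty_5)$.

\begin{lemma}\label{sub}
There is a $v_1$-self map $v$ of $Y$ such that, for each $w\in\{v,v+D\}$, some map $K_w\to L$ pulls $\tau$ back to the generator of $H^{12}K_w$.
\end{lemma}

\begin{proof}
Up to a shift, $H^*L$ is the cokernel of an injection of free $A(1)$-modules. Since $A(1)$ is self-injective, $H^*L$ is free. By \eqref{cells} its Poincar\'e series is
$$
\frac{t^6+t^9}{1-t}=\frac{t^6}{1-t^4}\,(1+t)(1+t^2)(1+t^3),
$$
so it has one generator in each of the degrees $6,10,14,\dots$. Let $a$ be the generator of degree $6$, let $b$ be a generator of degree $10$, and put $d=\Sq^2\Sq^2a$. Then $H^{10}L$ has basis $d,b$, and $H^{12}L$ has basis $\Sq^2d,\Sq^2b$. The only non-zero class of degree $12$ killed by $\Sq^1$ is $\Sq^2d$. Hence $\tau=\Sq^2d$.

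Now restrict to $\Sigma^3\RP_3^\infty$, where $a$ becomes $x^3$. We have
$$
\Sq^4x^3=0,\qquad \Sq^2x^3=x^5,\qquad \Sq^2x^5=0,\qquad \Sq^4x^5=x^9 .
$$
The kernel of the restriction is therefore $\{0,d\}$ in degree $10$, and it is $\{0,\tau\}$ in degree $12$. It follows that
\begin{equation}\label{sq}
\Sq^4a\in\{0,d\},\qquad \Sq^4\Sq^2a\in\{\Sq^2b,\ \Sq^2(b+d)\}.
\end{equation}

For $c\in\{b,b+d\}$, let $F_c$ be the fibre of $c\colon L\to\Sigma^{10}H\F_2$. The Steenrod algebra agrees with $A(1)$ in degrees $\leq 3$, so this map is injective on cohomology in degrees $\leq 13$. Hence, in degrees $\leq 12$, the cohomology of $F_c$ is the quotient of $H^*L$ by $c,\Sq^1c,\Sq^2c$. The $12$-skeleton $K^c$ of a minimal cell structure on $F_c$ thus has cohomology $A(1)\cdot a$, with top class $\tau$.

By \eqref{sq}, $\Sq^4$ acts in the same way on $H^6K^b$ and $H^6K^{b+d}$. It vanishes on exactly one of $H^8K^b$ and $H^8K^{b+d}$. So if we choose $v$ with $K^b\simeq K_v$, then $K^{b+d}\simeq K_{v+D}$.
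\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
For odd $m$, the spectrum $\Phi(S^m)$ has a finite filtration with quotients $L_{T(2)}\Sigma^{m-k}L(k)_m$, $k=0,1,2$. The double suspension $S^1\to\Omega^2S^3$ induces a filtered map $\Phi(S^1)\to\Sigma^{-2}X$. Its fibre is $\Sigma^{-3}X$, because $\Phi(S^1)\simeq *$. On the three quotients the fibres are the $T(2)$-localizations of
$$
*,\qquad \mathrm{fib}(\RP^\infty_1\to\RP^\infty_3)=\Sigma M,\qquad \Sigma^{-3}L .
$$
This gives a cofibre sequence $L_{T(2)}L\to X\to L_{T(2)}\Sigma^4M$, which proves (a).

The space $\RP^\infty_8$ is the Thom space of $8\lambda$, where $\lambda$ is the tautological line bundle on $\RP^\infty$. This bundle is spin. Its class $\frac{p_1}2\in H^4(\RP^\infty;\mathbb Z)=\mathbb Z/2$ reduces to $w_4(8\lambda)=0$, so it has a string structure. By \cite{AHR} it has a Thom class $U\in\tmf^{\,8}(\RP_8^\infty)$. Let $u$ be the composite
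$$
L\longrightarrow\Sigma^4\RP^\infty_5\longrightarrow\Sigma^4\RP^\infty_8\xrightarrow{\ U\ }\Sigma^{12}\tmf .
$$
Its image in mod $2$ cohomology is $\tau$.

The complex $K_w$ has dimension $12$, and its top cell is attached to the $11$-cell by a map of degree $2$. So $\tmf^{\,12}(K_w)=\mathbb Z/2$, generated by the image of $q$, and this group is detected in $H^{12}K_w$. Part (b) now follows from Lemma \ref{sub}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $R=L_{K(2)}\tmf$ and $\hat R_*Z=\pi_*L_{K(2)}(\tmf\wedge Z)$. A class in $\tmf$-homology will be called \emph{torsion} if a power of $c_4$ kills it. We rely on five known results.

\medskip\noindent (1) \cite{Bauer,BR}. The class $\Delta^8\in\pi_{192}\tmf$ is a unit in $\pi_*R$. The class $\eta_1\in\pi_{25}\tmf$ lies in the Toda bracket $\langle\eta,\nu,\kb\rangle$, where $\kb\in\pi_{20}\tmf$. The products $\eta_1\kb^5\in\pi_{125}R$ and $\eta_1^2\kb^5\in\pi_{150}R$ are non-zero. Moreover,
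$$
\pi_{133}R=\pi_{134}R=\pi_{158}R=\pi_{159}R=0 .
$$

\medskip\noindent (2) \cite{BBPX}; see also \cite[Section 2]{BBQ}. There are torsion classes $y_i\in\tmf_iY$, $i=8,88,93$, as follows. The collapse $Y\to\Sigma^2M$ takes $y_8$ to $\nu^2$ on the bottom cell of $\Sigma^2M$. The collapse $Y\to S^3$ takes $y_{88}$ to $\eta_1\kb^3$ and $y_{93}$ to $\eta_1^2\kb^2$. The groups $\tmf_{10}Y$ and $\tmf_{95}Y$ have no non-zero torsion classes. The torsion classes of $\tmf_{90}Y$ are generated by $\eta_1^2\kb^2$ on the bottom cell.

\medskip\noindent (3) \cite{Pham}. For each of the four spectra $A_1$, the Hurewicz map $\pi_*A_1\to\tmf_*A_1$ is surjective.

\medskip\noindent (4) Let $E$ be the Morava $E$-theory of the supersingular elliptic curve over $\F_4$. Let $G$ be the group of order $48$ generated by the automorphisms of the curve and the Galois group, so that $R\simeq E^{hG}$. Write $\hat E_*Z=\pi_*L_{K(2)}(E\wedge Z)$. There is a natural spectral sequence
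$$
H^s(G;\hat E_tZ)\Longrightarrow \hat R_{t-s}Z ,
$$
with a horizontal vanishing line at a finite page \cite{MM}. By \cite{Beaudry,BBPX},
$$
H^0(G;E_*/2)=\F_2[[j]][v_1,\Delta^{\pm1}]/(j\Delta-v_1^{12}),\qquad c_4\equiv v_1^4\bmod 2,
$$
and the class $\nu^2\in H^2(G;E_*/2)$ has non-zero image in $H^2(G;E_*/(2,v_1))$.

\medskip\noindent (5) \cite[Theorem 1.2]{Zhu}, based on \cite{BehrensRezk}. The $E_*$-module $N=\hat E_*X$ is free of rank one over $E_*/2$, on a generator of odd degree.

\medskip
We first choose one of the two complexes of Proposition \ref{layer}.

\begin{lemma}\label{lifts}
For some $w\in\{v,v+D\}$ there are classes $z_i\in\tmf_iK_w$, $i=17,97,102$, such that $p_*z_{17}$ is $\nu^2$ on the bottom cell and
$$
q_*z_{97}=\eta_1\kb^3,\qquad q_*z_{102}=\eta_1^2\kb^2 .
$$
\end{lemma}

\begin{proof}
A class $y\in\tmf_iY$ lifts to $\tmf_{i+9}K_w$ exactly when $w_*y=0$. The map $w_*$ preserves torsion classes. By (2), it therefore kills $y_8$ and $y_{93}$ for every $w$.

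Let $\iota$ denote the inclusion of the bottom cell. Since $\eta_1\in\langle\eta,\nu,\kb\rangle$, we have $\tilde\nu\kb=\iota\eta_1$ in $\tmf_{25}C\eta$. Here the indeterminacy causes no trouble: it is $\eta\cdot\pi_{24}\tmf$, because $\pi_5\tmf=0$. Hence
$$
D_*y_{88}=\tilde\nu\cdot\eta_1\kb^3=\iota(\eta_1^2\kb^2).
$$
By (2), $v_*y_{88}$ is either $0$ or $D_*y_{88}$. So one of $v$ and $v+D$ kills $y_{88}$.
\end{proof}

Fix this $w$ and write $K=K_w$. Let $f\colon K\to X$ be the composite of the maps $K\to L\to L_{T(2)}L\to X$ of Proposition \ref{layer}. The next lemma turns $\tmf$-homology classes into elements of $\pi_*(S^3)$.

\begin{lemma}\label{real}
Suppose that $z\in\tmf_rK$ has non-zero image $f_*z\in\hat R_rX$. Then the $2$-component of $\pi_n(S^3)$ is non-zero for all sufficiently large $n\equiv r\bmod 192$.
\end{lemma}

\begin{proof}
The spectrum $L_{K(2)}(R\wedge X)$ is the homotopy limit of the spectra $R\wedge X\wedge V_\alpha$, for a tower of generalized Moore spectra $V_\alpha$ of type $2$ \cite[Section 7]{HS}. By (4) and (5), their homotopy groups are finite, so there is no $\lim^1$ term. Taking the dual of a suitable $V_\alpha$, we find a finite spectrum $V$ of type $2$ and a map $c\colon V\to S^0$ such that
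$$
(f_*z)\circ c\neq0\quad\text{in }[\Sigma^rV,R\wedge X].
$$

Choose a $v_2$-self map $\theta\colon\Sigma^eK\to K$. The graded endomorphism ring of the $R$-module $R\wedge K$ is finite in each degree. Both $R\wedge\theta$ and the central element $\Delta^8$ are units in it. After replacing $\theta$ by a power, we may therefore assume that $e=192\ell$ and $R\wedge\theta=\Delta^{8\ell}$.

For $0\leq s<\ell$, use (3) to choose $\zeta_s\in\pi_{r+192s}K$ with Hurewicz image $\Delta^{8s}z$. For $t\geq0$ put $n=r+192s+et$. The composite
$$
f\,\theta^t\zeta_s\,c\colon\Sigma^nV\longrightarrow X
$$
is non-zero, because its image in $[\Sigma^nV,R\wedge X]$ is $\Delta^{8(s+\ell t)}(f_*z)\circ c$.

By \eqref{phi}, for all large $t$ the map $f\theta^t$ is represented by a map of spaces $g_t\colon\Sigma^{et}K\to S^3$. For large $t$, the relevant suspensions of the finitely many stable maps $\zeta_s$ and $c$ are also maps of spaces. Put
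$$
\alpha=g_t\circ\Sigma^{et}\zeta_s\in\pi_n(S^3).
$$
By the naturality of \eqref{phi}, for large $t$ the class of $\alpha\circ\Sigma^nc$ in $v_2^{-1}\pi_*(S^3;V)$ is $f\theta^t\zeta_sc\neq0$. So $\alpha\neq0$. Every sufficiently large $n\equiv r\bmod192$ arises from such a pair $(s,t)$.
\end{proof}

It remains to find classes $z$ to which Lemma \ref{real} applies. Proposition \ref{layer}(a) gives an exact sequence
$$
\hat R_{r-3}M\longrightarrow\hat R_rL\longrightarrow\hat R_rX .
$$
By (1), $\hat R_{134}M=\hat R_{159}M=0$, so the second map is injective for $r=137$ and $r=162$. Consider
$$
\kb^2z_{97}\in\tmf_{137}K,\qquad \kb^3z_{102}\in\tmf_{162}K .
$$
By Proposition \ref{layer}(b), the map $u_*\colon\hat R_rL\to\pi_{r-12}R$ takes their images in $\hat R_*L$ to $\eta_1\kb^5$ and $\eta_1^2\kb^5$. These are non-zero by (1). So both classes have non-zero image in $\hat R_*X$. Since $f_*$ is $\kb$-linear, we obtain
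$$
(A)\qquad f_*z\neq0\quad\text{for}\quad z=z_{97},\ \ \kb z_{102},\ \ \kb^2z_{97},\ \ \kb^3z_{102}.
$$
These four classes have degrees $97$, $122$, $137$ and $162$.

\medskip
The class $z_{17}$ vanishes on the top cell, so it needs a different argument. For a spectrum $Z$, let $\Gamma Z$ be the fibre of $L_{K(2)}(E\wedge Z)\to L_1L_{K(2)}(E\wedge Z)$. This is an exact functor of $L_{K(2)}Z$, with values in $E$-modules with $G$-action. For the type $2$ complex $K$ we have $\pi_*\Gamma K=E_*K$. This module is concentrated in even degrees and is killed by $(2,v_1)$. Put
\begin{align*}
T'&=\pi_*\Gamma(\Sigma^3M)=\Sigma^2E_*/(2,v_1^\infty), & T&=\pi_*\Gamma L,\\
T''&=\pi_*\Gamma X=\Sigma^{-1}N/v_1^\infty, & Q&=\pi_*\Gamma S^{12}=\Sigma^{10}E_*/(2^\infty,v_1^\infty).
\end{align*}
We write $B[\,\cdot\,]$ for the submodule of a module $B$ killed by the indicated elements. The collapse $\Sigma^{11}M\to S^{12}$ identifies $\pi_*\Gamma(\Sigma^{11}M)$ with $Q[2]$.

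By (5), both $T'$ and $T''$ are concentrated in even degrees. Proposition \ref{layer}(a) therefore gives a short exact sequence
$$
0\longrightarrow T'\longrightarrow T\longrightarrow T''\longrightarrow0 .
$$
The map $u$ induces a $G$-equivariant $E_*$-linear map $T\to Q$. Its restriction to $T'$ lands in $Q[2]=\Sigma^{10}E_*/(2,v_1^\infty)$. By Matlis duality, this restriction is multiplication by an invariant element of $E_{-8}/2$. By (4), every such element lies in $v_1^8\Delta^{-1}\F_2[[j]]$, so the restriction kills $T'[c_4]$.

Since $T'$ is $c_4$-divisible, $T''[c_4]=T[c_4]/T'[c_4]$, and this module is killed by $2$. We thus obtain an equivariant map
$$
\bar u\colon T''[v_1^4]\longrightarrow Q[2,v_1^4].
$$
By Proposition \ref{layer}(b), it satisfies $\bar uf_*=p_*$ on $E_*K$. Up to a shift, both the source and the target of $\bar u$ are isomorphic to $E_*/(2,v_1^4)$ as $E_*$-modules.

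The class $z_{17}$ has odd degree, so it has filtration at least $1$ in the spectral sequence (4). Let $h\in H^1(G;E_{18}K)$ be its class in filtration $1$. We apply the geometric boundary theorem \cite[Section 2.3]{Ravenel} to the cofibre sequences defining $\Gamma X$ and $\Gamma(\Sigma^{11}M)$. It shows that $f_*z_{17}$ and $p_*z_{17}$ have filtration at least $2$, and that in filtration $2$ they are represented by
$$
\delta f_*h\in H^2(G;N),\qquad \delta p_*h\in H^2(G;\Sigma^{11}E_*/2).
$$
Here $\delta$ is the connecting map of $0\to B\to v_1^{-1}B\to B/v_1^\infty\to0$, for $B=N$ and $B=\Sigma^{11}E_*/2$ respectively. Both modules are concentrated in odd degrees. So $d_2=0$ in both spectral sequences, and no differential hits filtration $2$. In particular, $\delta p_*h=\nu^2$.

It follows that $p_*$ is non-zero on $E_*K$. Since $f_*$ takes $E_*K$ into the socle $T''[v_1]$, the map $\bar u$ is non-zero on the socle. It is therefore injective, and by comparing lengths it is an isomorphism.

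The reduction of $\delta f_*h$ modulo $v_1$ is the image of $f_*h$ under the connecting map of
$$
0\longrightarrow T''[v_1]\longrightarrow T''[v_1^2]\xrightarrow{\ v_1\ }T''[v_1]\longrightarrow0 ,
$$
where the degree shift is suppressed. The same description holds for $\delta p_*h$, with $Q[2]$ in place of $T''$. The isomorphism $\bar u$ identifies these two sequences and takes $f_*h$ to $p_*h$. So it takes the reduction of $\delta f_*h$ to the reduction of $\nu^2$, which is non-zero by (4). Hence $\delta f_*h\neq0$. As no differential hits this class,
$$
(B)\qquad f_*z_{17}\neq0 .
$$

Lemma \ref{real}, applied to the five classes in $(A)$ and $(B)$, proves Theorem \ref{main}.\qed

\medskip
We end with a remark on the remaining cases. All the elements above come from the bottom eight cells of $L$, and so they vanish under $X\to L_{T(2)}\Sigma^4M$. There are two natural ways to reach more residue classes. One is to extend Pham's theorem to larger subcomplexes of $L$. The other is to lift to $X$ the $v_2$-periodic families of $\pi_*M$. We have not been able to do either.

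\end{document}
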